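\documentclass[12pt]{article}
\usepackage[small]{titlesec}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{cite}
\usepackage[mathscr]{euscript}
\usepackage[letterpaper,hmargin=2.70cm,vmargin=3.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\inner}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Rinf}{\mathbb{R}_\infty}
\newcommand{\SH}{\mathscr{S}(\mathcal{H})}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\im}{im}
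\DeclareMathOperator{\re}{re}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Sp}{spec}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\assoc}{assoc}
\DeclareMathOperator*{\res}{res}

\begin{document}
\title{An elementary proof of the spectral characterization\\
of $n$-entire operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Silva and Toloza showed that the spectra of two canonical selfadjoint
extensions decide whether a regular symmetric operator with deficiency
indices $(1,1)$ is $n$-entire. Their argument passes through a
functional model and a theorem of Woracek on de Branges spaces. We give
a direct proof that uses neither de Branges spaces nor the theory of
functions of exponential type. Sufficiency comes from partial fractions
of rational functions, once the eigenvalues are listed in a suitable
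order. Necessity comes from Jensen's formula and the Herglotz
representation. The proof also shows that the density condition in the
theorem can be weakened.
\end{abstract}

{\small\noindent
Mathematics Subject Classification: 47B25, 47A25, 46E22, 30D20.\\
Keywords: symmetric operators, entire operators, two spectra, partial
fractions.}

\section{Introduction}

Consider a closed symmetric operator $A$ in a Hilbert space $\cH$, with
deficiency indices $(1,1)$ and a domain that need not be dense. One
writes $A\in\SH$ if $A$ is also regular, meaning that each $z\in\C$
admits $d_z>0$ with $\norm{(A-zI)f}\ge d_z\norm{f}$ on $\dom(A)$. For
$n\in\Z^+=\{0,1,\dots\}$, Silva and Toloza \cite{ST} call such an
operator \emph{$n$-entire} when some polynomial
$\bmu(z)=\mu_0+z\mu_1+\dots+z^n\mu_n$ with coefficients in $\cH$
satisfies
\begin{equation}
\label{eq:def}
\cH=\ran(A-zI)\dotplus\Span\{\bmu(z)\}\qquad\text{for all }z\in\C.
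\end{equation}
The cases $n=0$ and $n=1$ contain Krein's entire operators and his
operators entire in the generalized sense; see \cite{gorbachuk}.

The main theorem of \cite{ST} says that $A$ is $n$-entire precisely when
the spectra of two of its selfadjoint extensions satisfy three
conditions: the convergence of a principal value sum (C1), the existence
of a density (C2), and the convergence of a series depending on $n$
(C3). Our purpose is to prove this theorem, stated below as
theorem~\ref{thm:main}, by elementary means.

The three conditions go back to Woracek \cite{woracek}, who used them to
decide when a zero-free function is associated to a de Branges space.
His result was extended to $n$-associated functions in
\cite{langer-woracek,woracek2} and applied to Krein's two classes in
\cite{ST10}. The proof in \cite{ST}, also followed in the survey
\cite{survey}, is the only one known to us. It constructs an involution
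and a de Branges space from $A$, shows that a zero-free function can be
replaced by a real one, changes the Hermite-Biehler function to reach a
particular pair of extensions, and then invokes
\cite[theorem 3.2]{woracek2}. Behind Woracek's conditions stand Krein's
theorem on entire functions of bounded type \cite{krein} and the
Cartwright-Levinson theorem \cite[chapter V, theorem 11]{levin}; see the
proof of \cite[proposition 3.9]{ST10}.

None of these steps or theorems is used here. The spectral theorem turns
\eqref{eq:def} into the statement that a certain series of simple
fractions is the reciprocal of an entire function. To produce such a
series, we list the eigenvalues as in Riemann's rearrangement theorem.
In this order, the residues of the reciprocal of each partial product are
at most $\E$ times the limiting ones in modulus, and dominated
convergence does the rest. For the converse, one inequality between
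Fourier coefficients factorizes the entire function, and one rescaling
gives both (C1) and (C2). Apart from basic complex analysis and measure
theory, the proof takes for granted only the spectral theorem and the
Herglotz representation. The origins of the individual ideas are given in
remarks~\ref{rem:operator}--\ref{rem:necessity}.

Section~\ref{sec:prelim} contains the reduction to scalar functions and
three lemmas about them. Section~\ref{sec:main} proves the theorem and
deduces its de Branges space version. Section~\ref{sec:conclusions}
comments on the scope of the argument.

\section{Symmetric operators and entire functions}
\label{sec:prelim}

The first subsection expresses \eqref{eq:def}, and the spectrum of one
extension, through the eigenvectors of another. The second deals with
products over the spectra and contains the core of the sufficiency proof.
The third contains the core of the necessity proof.

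Inner products are antilinear in the first argument, $\C^+$ is the open
upper half-plane, and $\Rinf=\R\cup\{\infty\}$ is the one-point
compactification of $\R$. Integrands on $\Rinf$ are defined at $\infty$
by continuity.

\subsection{On two selfadjoint extensions}
\label{subsec:operators}

Fix $A\in\SH$ and two different canonical selfadjoint extensions $A_0$
and $A_\gamma$, that is, selfadjoint linear relations in $\cH$ containing
$A$. Put
\[
X:=\Sp(A_\gamma),\qquad Y:=\Sp(A_0).
\]
A selfadjoint relation is the orthogonal sum of a selfadjoint operator
and a purely multivalued part \cite{arens}. Assigning the latter to the
point $\infty$, the spectral theorem gives a projection-valued measure
$E$ on $\Rinf$, whose support meets $\R$ in $X$, such that
\[
R:=(A_\gamma-iI)^{-1}=\int_{\Rinf}\frac{dE(t)}{t-i}.
\]
Let $\phi$ be a unit vector with $\ran(A-iI)=\phi^\perp$. Then $R$ maps
$\phi^\perp$ onto $\dom(A)$, and
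\begin{equation}
\label{eq:T}
(A-zI)Rf=T(z)f\quad\text{for }f\perp\phi,\qquad
T(z):=I+(i-z)R=\int_{\Rinf}\frac{t-z}{t-i}\,dE(t).
\end{equation}

\begin{proposition}
\label{prop:discrete}
The set $X$ has no finite accumulation point and consists of simple
eigenvalues, whose eigenvectors are not orthogonal to $\phi$. The same
holds for $Y$.
\end{proposition}
\begin{proof}
Let $x\in\R$ and $J=[x-d_x/2,x+d_x/2]$. If $f\in\ran E(J)$ is orthogonal
to $\phi$, then regularity and \eqref{eq:T} give
\[
d_x\norm{Rf}\le\norm{T(x)f}\le\tfrac12 d_x\norm{Rf}.
\]
Hence $Rf=0$ and $f=(A-iI)Rf=0$. So the functional $\inner{\phi}{\cdot}$
is injective on $\ran E(J)$, which proves the claims about $X$. The
argument applies equally to $A_0$.
\end{proof}

Write $X=\{x_j\}$, let $\eta_j$ be a unit eigenvector for $x_j$, and set
$a_j:=(x_j-i)\inner{\phi}{\eta_j}\ne0$. To $\mu\in\cH$ we attach the
meromorphic function
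\begin{equation}
\label{eq:hat}
\widehat{\mu}(z):=\inner{\phi}{T(z)^{-1}\mu}
=\inner{\phi}{E(\{\infty\})\mu}
+\sum_j\frac{a_j\inner{\eta_j}{\mu}}{x_j-z},\qquad z\notin X.
\end{equation}
To a polynomial $\bmu(z)=\sum_{k=0}^n z^k\mu_k$ we attach
$F(z):=\sum_{k=0}^n z^k\widehat{\mu}_k(z)$. Since
$\abs{t-i}/\abs{t-z}\le 2(1+\abs{z})/\abs{\im z}$ for real $t$, one has
\begin{equation}
\label{eq:F}
\abs{F(z)}\le \text{const}\,\frac{(1+\abs{z})^{n+1}}{\abs{\im z}},
\qquad
\res_{z=x_j}F(z)=-a_j\inner{\eta_j}{\bmu(x_j)}.
\end{equation}

\begin{proposition}
\label{prop:reduction}
The polynomial $\bmu$ satisfies \eqref{eq:def} if and only if $F=1/h$,
where $h$ is an entire function with simple zeros and zero set $X$.
\end{proposition}
\begin{proof}
By \eqref{eq:T}, $\ran(A-zI)=T(z)\phi^\perp$. For $z\notin X$ this is the
hyperplane $\{\mu:\widehat{\mu}(z)=0\}$, so the decomposition
\eqref{eq:def} holds at $z$ exactly when $F(z)\ne0$. Next,
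$T(x_j)\eta_j=0$ and $\cH=\phi^\perp\dotplus\Span\{\eta_j\}$. As $x_j$ is
isolated in $X$, it follows that
$\ran(A-x_jI)=\ran T(x_j)=\eta_j^\perp$. By \eqref{eq:F}, the
decomposition holds at $x_j$ exactly when $F$ has a pole there, and such
a pole is simple.
\end{proof}

\begin{proposition}
\label{prop:Q}
There is a meromorphic function $Q$, real on $\R\setminus X$ and with
$\im Q>0$ in $\C^+$, whose zeros and poles are simple and form the sets
$Y$ and $X$, respectively. Its residue at $x_j$ is $-\abs{a_j}^2$. The
points of $X$ and $Y$ alternate.
\end{proposition}
\begin{proof}
The Cayley transforms $U=I+2iR$ and $U_0=I+2i(A_0-iI)^{-1}$ are different
unitary operators that agree on $\phi^\perp$. Hence
$U_0\phi=\omega U\phi$ with $\abs{\omega}=1$ and $\omega\ne1$. Define
\[
Q(z):=i\,\frac{1+\omega}{1-\omega}
+\int_{\Rinf}\frac{1+tz}{t-z}\,d\inner{\phi}{E(t)\phi}.
\]
The constant term is real. Thus $Q$ has the stated poles and residues,
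$\im Q(z)$ has the sign of $\im z$, and $Q'>0$ on $\R\setminus X$. In
particular its zeros are real and simple, and they alternate with its
poles.

Let $x\in\R$ and $\zeta=(x+i)/(x-i)$. By proposition~\ref{prop:discrete},
$x\in Y$ if and only if $U_0f=\zeta f$ for some $f$ with
$\inner{\phi}{f}=1$, that is, if and only if the system
\[
(U-\zeta I)f=(1-\omega)U\phi,\qquad\inner{\phi}{f}=1
\]
has a solution. For $x=x_j$ it has none, because $\eta_j$ is orthogonal
to $\ran(U-\zeta I)$ but not to $U\phi$. For $x\notin X$ the first
equation determines $f$. The identity
\[
2(U-\zeta I)^{-1}U=I+i\int_{\Rinf}\frac{1+tx}{t-x}\,dE(t)
\]
then turns the second equation into $Q(x)=0$.
\end{proof}

\begin{remark}
\label{rem:operator}
This subsection is classical extension theory: $Q$ is Krein's
$Q$-function, and \eqref{eq:hat} underlies his representation of
symmetric operators \cite{gorbachuk,hassi}. For $n=0$, a partial fraction
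criterion close to proposition~\ref{prop:reduction} is obtained in
\cite[section 4]{ST-nondense} for a class of de Branges spaces.
\end{remark}

\subsection{On principal value products}

Call a set $Z\subset\R$ without finite accumulation points
\emph{admissible} if
\[
\sum_{x\in Z\setminus\{0\}}\frac1{x^2}<\infty
\qquad\text{and the finite limit}\qquad
\sigma(Z):=\lim_{r\to\infty}\sum_{x\in Z,\ 0<\abs{x}\le r}\frac1x
\quad\text{exists}.
\]
If $Z$ is admissible and $0\notin Z$, then
\begin{equation}
\label{eq:product}
h_Z(z):=\lim_{r\to\infty}\prod_{x\in Z,\ \abs{x}\le r}
\Bigl(1-\frac zx\Bigr)
=\E^{-\sigma(Z)z}\prod_{x\in Z}\Bigl(1-\frac zx\Bigr)\E^{z/x}
\end{equation}
converges locally uniformly. If $0\in Z$, put
$h_Z(z):=z\,h_{Z\setminus\{0\}}(z)$.

\begin{lemma}
\label{lem:quotient}
Let $X$, $Y$ and $Q$ be as in proposition~\ref{prop:Q}. If $X$ is
admissible, then so is $Y$, and $Q=c\,h_Y/h_X$ for a constant $c\ne0$.
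\end{lemma}
\begin{proof}
The two sets alternate. So $Y$ is admissible by the alternating series
test, applied on each half-line to the reciprocals of the points and to
their squares.

Let $t_1<\dots<t_m$ be the points of $X\cup Y$ in $[-r,r]$. For
$z\in\C^+$ the angles $\arg(z-t_k)\in(0,\pi)$ increase with $k$, so their
alternating sum lies in $(-\pi,\pi)$. Letting $r\to\infty$, we see that a
continuous argument of $h_Y/h_X$ varies by at most $2\pi$ in $\C^+$. The
function $Qh_X/h_Y$ is entire, zero-free and real on $\R$, so it equals
$\pm\E^{g}$ with $g$ entire and real on $\R$. Since $0<\arg Q<\pi$ in
$\C^+$, the function $\im g$ is bounded there, and by symmetry in $\C$.
Hence $g$ is constant.
\end{proof}

\begin{lemma}
\label{lem:fractions}
Let $Z$ be admissible and nonempty, let $n\in\Z^+$, and assume that
\begin{equation}
\label{eq:summable}
\sum_{x\in Z}\frac{1}{\abs{x-i}^{n+1}\abs{h_Z'(x)}}<\infty.
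\end{equation}
Let $q$ be the sum of the terms of degree less than $n$ in the Taylor
series of $1/h_Z$ at $i$. Then
\begin{equation}
\label{eq:fractions}
\frac1{h_Z(z)}=q(z)+(z-i)^n\sum_{x\in Z}\frac{1}{(x-i)^n h_Z'(x)(z-x)},
\qquad z\notin Z.
\end{equation}
\end{lemma}
\begin{proof}
For finite $Z$, this is the partial fraction decomposition of the
rational function $1/((z-i)^nh_Z(z))$. Let $Z$ be infinite. Starting from
$Z_0=Z\cap\{0\}$, we build finite sets $Z_m$ by adding one point at a
time. With $\sigma_m:=\sigma(Z\setminus Z_m)$, the rule is:
\begin{quote}
if $\sigma_m\ge0$, add the positive point of $Z\setminus Z_m$ nearest to
$0$;\\
if $\sigma_m<0$, add the negative point of $Z\setminus Z_m$ nearest to
$0$.
\end{quote}
The required point exists, since otherwise all the remaining points would
have the opposite sign, and so would $\sigma_m$. We claim that
\begin{equation}
\label{eq:invariant}
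x\sigma_m\ge-1\qquad\text{for all }x\in Z_m.
\end{equation}
This is trivial for $m=0$. If $t$ is the point added to $Z_m$, then
$x\sigma_{m+1}=x\sigma_m-x/t$. When $x\in Z_{m+1}$ has the sign of $t$,
we have $x\sigma_m\ge0$ and $x/t\le1$. For the other $x\in Z_{m+1}$, we
have $x\sigma_m\ge-1$ by induction and $x/t\le0$. This proves
\eqref{eq:invariant}.

Next, the sets $Z_m$ exhaust $Z$ and $\sigma_m\to0$. If points of both
signs are added infinitely often, the first claim is clear and the second
follows from \eqref{eq:invariant}. Otherwise the added points eventually
all have one sign $\epsilon=\pm1$. Then $\epsilon\sigma_m$ is eventually
nonnegative and decreasing, and its limit is $\epsilon\sigma(Z')$, where
$Z'$ is the set of points never added. All points of $Z'$ have the sign
$-\epsilon$, so $\epsilon\sigma(Z')\ge0$ forces $Z'=\emptyset$, and the
limit is $0$.

By \eqref{eq:product},
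\[
\frac{h_Z(z)}{h_{Z_m}(z)}
=\E^{-\sigma_mz}\prod_{t\in Z\setminus Z_m}
\Bigl(1-\frac zt\Bigr)\E^{z/t}.
\]
Hence $h_{Z_m}\to h_Z$ locally uniformly. Now let $z$ tend to a point
$x\in Z_m$. Every ratio $x/t$ is less than $1$, and $0<(1-s)\E^s\le1$ for
$s<1$. So \eqref{eq:invariant} gives
\[
\frac{1}{\abs{h_{Z_m}'(x)}}\le\frac{\E}{\abs{h_Z'(x)}},\qquad x\in Z_m.
\]
By \eqref{eq:summable} and dominated convergence, formula
\eqref{eq:fractions} for $Z_m$ tends to formula \eqref{eq:fractions} for
$Z$.
\end{proof}

\begin{remark}
\label{rem:sufficiency}
Lemma~\ref{lem:quotient} is a case of Krein's product formula
\cite[chapter VII, theorem 1]{levin}, proved by the usual angle argument.
Expansions like \eqref{eq:fractions} were introduced by Krein
\cite{krein}, and criteria for their validity are given in
\cite{debranges59,bakan,sherstyukov}. We claim no priority for the
statement of lemma~\ref{lem:fractions}. Approximating an entire function
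by well-chosen polynomial divisors is an idea from weighted polynomial
approximation; compare \cite[chapter VI]{koosis} and
\cite[chapter III]{bakan}. The selection rule is the one in Riemann's
rearrangement theorem.
\end{remark}

\subsection{On entire functions with a lower bound off the real line}

We use the Herglotz representation in the following form. A function $G$
analytic in $\C^+$ with $\im G\ge0$ can be written as
\[
G(z)=\re G(i)+\int_{\Rinf}\frac{1+tz}{t-z}\,d\rho(t),
\]
where the finite positive measure $\rho$ is uniquely determined by
$\im G$. In a sector $\im z\ge\delta\abs{z}$, $\delta>0$, one has
$\abs{t-z}\ge\delta\max\{\abs{t},\abs{z}\}$. So, by dominated
convergence,
\begin{equation}
\label{eq:angular}
G'(z)=\int_{\Rinf}\frac{1+t^2}{(t-z)^2}\,d\rho(t)\to\rho(\{\infty\})
\qquad\text{as $z\to\infty$ in the sector}.
\end{equation}

\begin{lemma}
\label{lem:zeros}
Let $h$ be an entire function with simple zeros and zero set
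$Z\subset\R$. Assume that, for some $c>0$ and $M\in\Z^+$,
\begin{equation}
\label{eq:lower}
\abs{h(z)}\ge c\abs{\im z}(1+\abs{z})^{-M},\qquad z\in\C.
\end{equation}
Then $Z$ is admissible, and $h(z)=C\E^{ibz}h_Z(z)$ with $C\ne0$ and
$b\in\R$. Moreover, $\#(Z\cap(0,r])/r$ and $\#(Z\cap[-r,0))/r$ have the
same finite limit as $r\to\infty$.
\end{lemma}
\begin{proof}
Dividing by a constant, and by $z$ if $0\in Z$, we may assume that
$h(0)=1$. Write $\log h(z)=\sum_{k\ge1}\alpha_kz^k$ near $0$. Below, $x$
runs over $Z$.

\emph{Step 1: factorization.} For $r>0$ with $\pm r\notin Z$, put
$u(\theta)=\log\abs{h(r\E^{i\theta})}$ and
$N(r)=\sum_{\abs{x}<r}\log(r/\abs{x})$. Jensen's formula and its
companions for $k\ge1$ read
\[
\frac1{2\pi}\int_0^{2\pi}u\,d\theta=N(r),\qquad
\frac1{\pi r^k}\int_0^{2\pi}u\,\E^{-ik\theta}d\theta
=\alpha_k+\frac1k\sum_{\abs{x}<r}\frac{1-(x/r)^{2k}}{x^k}.
\]
(It suffices to check them for a function without zeros in $\abs{z}\le r$
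and for a single factor $1-z/x$, by expanding the logarithm.) By
\eqref{eq:lower}, the negative part of $u$ has integral $O(\log r)$ as
$r\to\infty$. So $\int\abs{u}\,d\theta=2\pi N(r)+O(\log r)$, and
\begin{equation}
\label{eq:coefficients}
\biggl|\alpha_k+\frac1k\sum_{\abs{x}<r}\frac{1-(x/r)^{2k}}{x^k}\biggr|
\le\frac{2N(r)+O(\log r)}{r^k}.
\end{equation}
Take $k=2$ and move $2N(r)/r^2$ to the left. This gives
\[
\sum_{\abs{x}<r}\frac{w(x^2/r^2)}{x^2}\le\abs{\alpha_2}+o(1),\qquad
w(s):=\frac{1-s^2}{2}+s\log s.
\]
Since $w'(s)=1-s+\log s\le0$, the function $w$ decreases from $1/2$ to
$0$ on $(0,1]$. Fatou's lemma yields $\sum x^{-2}<\infty$. Then
$N(r)=o(r^2)$ by dominated convergence, as $s\log s$ is bounded on
$(0,1]$ and tends to $0$ with $s$. Letting $r\to\infty$ in
\eqref{eq:coefficients}, we get $\alpha_k=-\frac1k\sum x^{-k}$ for all
$k\ge2$. That is,
\begin{equation}
\label{eq:factorization}
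h(z)=\E^{\alpha_1z}\prod_x\Bigl(1-\frac zx\Bigr)\E^{z/x}.
\end{equation}

\emph{Step 2: rescaling.} By \eqref{eq:lower}, any branch of
$G(z)=i\log\bigl(2^Mc^{-1}(z+i)^Mh(z+i)\bigr)$ has $\im G\ge0$ in $\C^+$.
Fix $z\in\C^+$ and apply \eqref{eq:angular} at the points $rz-i$, with
$r\to\infty$. It shows that $h'(rz)/h(rz)$ tends to a purely imaginary
number independent of $z$. By \eqref{eq:factorization}, there is thus a
real $\Delta$ such that
\begin{equation}
\label{eq:limit}
\sum_x\Bigl(\frac1{x-rz}-\frac1x\Bigr)
=\alpha_1-\frac{h'(rz)}{h(rz)}\to\re\alpha_1+i\pi\Delta,
\qquad z\in\C^+.
\end{equation}
The imaginary part of the left side is
$\int\im\frac{1+tz}{t-z}\,d\rho_r(t)$, where $\rho_r$ has mass
$r/(r^2+x^2)$ at each point $x/r$. Taking $z=i$ shows that the total mass
of $\rho_r$ tends to $\pi\Delta$. By \eqref{eq:limit} and uniqueness,
every weak limit point of $\rho_r$ on the compact space $\Rinf$ is the
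Herglotz measure of the constant $i\pi\Delta$, which is
$\Delta\,dt/(1+t^2)$. So $\rho_r$ converges weakly to this measure. As
the limit has no atoms,
\begin{equation}
\label{eq:equidistribution}
\frac1r\sum_x f(x/r)=\int(1+t^2)f(t)\,d\rho_r(t)
\to\Delta\int_\R f(t)\,dt
\end{equation}
whenever $(1+t^2)f(t)$ is bounded and has finitely many discontinuities.

The indicator functions of $(0,1]$ and $[-1,0)$ give the last assertion
of the lemma. For the odd function
$f(t)=t/(1+t^2)-t^{-1}\chi_{\{\abs{t}>1\}}(t)$, relation
\eqref{eq:equidistribution} becomes
\[
\re\sum_x\Bigl(\frac1{x-ir}-\frac1x\Bigr)+\sum_{\abs{x}\le r}\frac1x\to0.
\]
By \eqref{eq:limit}, $\sigma(Z)$ exists and equals $-\re\alpha_1$.
Comparing \eqref{eq:product} with \eqref{eq:factorization}, we obtain
$h(z)=\E^{ibz}h_Z(z)$ with $b=\im\alpha_1$.
\end{proof}

\begin{remark}
\label{rem:necessity}
The conclusion of lemma~\ref{lem:zeros} is classical, and is usually
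reached through the Cartwright class \cite[chapter V]{levin}. The short
proof is possible because the zeros are real. Step 1 is an instance of
the Fourier series method \cite{rubel-taylor}; for its use with zeros on
rays, see \cite{miles}. Obtaining the density of zeros from a scaling
limit, as in step 2, is an idea found in \cite[section 16.1]{hormander}.
\end{remark}

\section{Spectral characterization of $n$-entire operators}
\label{sec:main}

We can now prove the characterization of \cite[section 3]{ST}, with the
notation of subsection~\ref{subsec:operators}. Let $\{x_j^+\}$ and
$\{x_j^-\}$ list the positive and the negative points of
$X=\Sp(A_\gamma)$ by increasing modulus. As in \cite{ST10}, if one of
these lists is finite, the corresponding limit in (C2) is read as $0$. We
abbreviate $h_\gamma:=h_X$ and $h_0:=h_Y$.

\begin{theorem}
\label{thm:main}
Let $A\in\SH$ and $n\in\Z^+$, and let $A_0$ and $A_\gamma$ be any two
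different canonical selfadjoint extensions of $A$. Then $A$ is $n$-entire
if and only if:
\begin{enumerate}[({C}1)]
\item $\displaystyle\lim_{r\to\infty}\sum_{0<\abs{x_j}\le r}\frac1{x_j}$
exists and is finite;
\item $\displaystyle\lim_{j\to\infty}\frac{j}{x_j^+}
=-\lim_{j\to\infty}\frac{j}{x_j^-}<\infty$;
\item $\displaystyle\sum_{x_j\ne0}
\frac{1}{\abs{x_j^{2n}h_0(x_j)h_\gamma'(x_j)}}<\infty$.
\end{enumerate}
The equivalence remains true if (C2) is replaced by the weaker condition
$\sum_{x_j\ne0}x_j^{-2}<\infty$.
\end{theorem}
\begin{proof}
Condition (C1), together with either form of (C2), makes $X$ admissible.
Whenever $X$ is admissible, lemma~\ref{lem:quotient} shows that $h_0$ is
well defined and, on taking residues, that
$\abs{a_j}^2=\abs{c\,h_0(x_j)/h_\gamma'(x_j)}$. In that case (C3) says
exactly that the numbers
\[
m_j:=-\frac{1}{(x_j-i)^n\,a_j\,h_\gamma'(x_j)}
\]
are square summable.

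\emph{Necessity.} Let $\bmu$ satisfy \eqref{eq:def}. By
proposition~\ref{prop:reduction} and the bound in \eqref{eq:F},
lemma~\ref{lem:zeros} applies to $h=1/F$. It gives (C1) and, on taking
$r=|x_j^\pm|$, also (C2). It further gives
$\abs{h'(x_j)}=\abs{C}\abs{h_\gamma'(x_j)}$. The residue of $F$ at $x_j$
is $1/h'(x_j)$, so \eqref{eq:F} yields
\[
\abs{m_j}=\abs{C}\,\frac{\abs{\inner{\eta_j}{\bmu(x_j)}}}{\abs{x_j-i}^n}
\le\abs{C}\sum_{k=0}^n\abs{\inner{\eta_j}{\mu_k}}.
\]
Now (C3) follows from Bessel's inequality.

\emph{Sufficiency.} If $X$ is empty, then $\widehat{\phi}\equiv1$ and
$\bmu=\phi$ satisfies \eqref{eq:def}. So let $X$ be admissible and
nonempty, with $\sum\abs{m_j}^2<\infty$. The terms of
\eqref{eq:summable} for $Z=X$ are $\abs{m_j}\abs{\inner{\phi}{\eta_j}}$,
which are summable by the Cauchy-Schwarz inequality. Hence
lemma~\ref{lem:fractions} applies. With its polynomial $q$, define
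\begin{equation}
\label{eq:gauge}
\bmu(z):=\frac{(x_1-z)q(z)}{a_1}\,\eta_1+(z-i)^n\sum_j m_j\eta_j.
\end{equation}
This polynomial has degree at most $n$. By \eqref{eq:hat}, its function
$F$ is the right side of \eqref{eq:fractions}. Thus $F=1/h_\gamma$, and
$A$ is $n$-entire by proposition~\ref{prop:reduction}.
\end{proof}

\begin{remark}
The normalization in \cite{ST} places $0$ in $\Sp(A_0)$, so the
restriction $x_j\ne0$ in (C3) removes no term there. The proof above
needs no normalization, and either extension may be multivalued.
\end{remark}

The form of Woracek's theorem used in \cite{ST} is now a consequence. Let
$e$ be an entire function without real zeros such that
$\abs{e(z)}>\abs{e(\bar z)}$ in $\C^+$, and let $\cB$ be its de Branges
space \cite{debranges}. Put $\assoc_n\cB=\cB+z\cB+\dots+z^n\cB$ and
\[
s_\beta(z)=\tfrac i2\bigl[\E^{i\beta}e(z)
-\E^{-i\beta}\overline{e(\bar z)}\bigr],\qquad\beta\in[0,\pi).
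\]
The translation needs only the basic properties of the operator $S$ of
multiplication by $z$ in $\cB$ \cite[sections 4 and 6]{kaltenback}. It
belongs to $\mathscr{S}(\cB)$, and $\ran(S-wI)=\{f\in\cB:f(w)=0\}$ for
all $w\in\C$. Its canonical selfadjoint extensions are parametrized by
$\beta$, the spectrum of $S_\beta$ is the zero set of $s_\beta$, and
$s_\beta(z)/(z-x)$ is an eigenfunction for the eigenvalue $x$.

\begin{corollary}
Let $\gamma\in(0,\pi)$, and let $X\ne\emptyset$ and $Y$ be the zero sets
of $s_\gamma$ and $s_0$. Then $\assoc_n\cB$ contains a zero-free function
if and only if (C1), (C2) and (C3) hold. In that case it contains the
real zero-free function $s_\gamma/h_\gamma$.
\end{corollary}
\begin{proof}
For $A=S$, condition \eqref{eq:def} says that $\sum_kz^k\mu_k(z)$ has no
zeros, so the first claim is theorem~\ref{thm:main}. For $z\notin X$, the
functionals $f\mapsto f(z)$ and $f\mapsto\widehat f(z)$ have the same
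kernel. Comparing them on $\eta_1$ gives $f=\kappa s_\gamma\widehat f$
for all $f\in\cB$, with a constant $\kappa\ne0$. For the polynomial
\eqref{eq:gauge}, therefore,
$\sum_kz^k\mu_k(z)=\kappa s_\gamma(z)/h_\gamma(z)$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusions}

The proof shows what each condition is for. Condition (C1) makes the
selection rule of lemma~\ref{lem:fractions} possible. Condition (C3) says
that the series in \eqref{eq:gauge} defines a vector of $\cH$. Condition
(C2) enters the sufficiency only through the convergence of the products,
and no estimate of their growth is needed. Once
$\sum_{x_j\ne0}x_j^{-2}<\infty$, the existence of the density follows
from (C1) and (C3).

No involution is needed, because lemma~\ref{lem:zeros} allows non-real
functions and the factor $\E^{ibz}$ has modulus one on the spectrum. The
argument does rely on the positivity of the inner product, and it makes
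no claim about the Pontryagin space results of \cite{woracek2}.

\end{document}
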